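\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\dist}{\mathrm{d}}
\newcommand{\NN}{\mathrm{NN}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\flat}[1]{\underline{#1}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\far}{\mathrm{far}}
\newcommand{\spread}{\Delta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Sketching Persistence Diagrams with a Quadtree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sheehy and Sheth showed that a persistence diagram with $n$ distinct points and spread $\spread$ can be sketched in $O(n\log\spread)$ time.
The sketch is a sequence of diagrams in which the $i$th has $i$ distinct points and at most twice the least bottleneck error possible for that size.
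It fits in $O(n)$ space, together with transportation plans between consecutive diagrams.
We give a short, self-contained proof of this theorem.
The original construction maintains discrete Voronoi cells and a neighborhood graph, and it must subdivide the diagonal to keep that graph sparse.
We run the plain farthest-point algorithm in a quadtree whose leaves shrink with the error.
The diagonal then supplies only the initial distances, and the running time follows by counting grid squares.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A \emph{persistence diagram} (PD) summarizes the shape of a data set by a multiset of points in the plane.
Two diagrams are compared by matching their points, which is slow when there are many of them.
So, it is useful to have small diagrams that can stand in for a large one with a known error.

Sheehy and Sheth~\cite{sheehy21sketching} construct such diagrams for all sizes at once.
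Their theorem starts from a PD $D$ with $n$ distinct nondiagonal points and spread $\spread$, and gives diagrams $D_0,\ldots,D_n=D$ with the following properties.
\begin{itemize}
  \item The diagram $D_i$ has $i$ distinct nondiagonal points.
  Its bottleneck distance to $D$ is nonincreasing in $i$ and is at most twice that of any other diagram of this size (Lemma~\ref{lem:reweighting} and Theorem~\ref{thm:approximation}).
  \item All the diagrams, and an optimal transportation plan from each to the next, can be stored in $O(n)$ space (Theorem~\ref{thm:space} and Lemma~\ref{lem:optimal}).
  \item This representation can be computed in $O(n\log\spread)$ time (Theorems~\ref{thm:correctness} and~\ref{thm:time}).
\end{itemize}
In this paper, we prove all three from the definitions.
The plans are the same as in~\cite{sheehy21sketching}, and they are optimal in that they minimize the total length of the matching.
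The introduction of that paper also describes them as realizing the bottleneck distance.
That is true only up to a factor of two, and Appendix~\ref{sec:bottleneck} shows that plans realizing it exactly can need $\Omega(n^2)$ entries.

Most of the work in the original proof goes into the running time, and this is the part we simplify.
The diagrams come from a greedy permutation in which the whole diagonal is chosen first.
If the points are grouped by their nearest chosen neighbor, then the group of the diagonal is long and may border all the others.
Sheehy and Sheth repair this by adding the projections of the points to the diagonal, cutting the diagonal into segments, and introducing two modified distance functions.
They then adapt the neighborhood graph in Clarkson's algorithm and appeal to the known analysis of that algorithm.

Our approach is to group the points by position, so that the diagonal has no group.
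At error $\e$, a newly chosen point affects only points within distance $\e$, and a square of side at most $\e$ holds at most one chosen point.
These two facts are enough for the analysis.
The only data structure is a quadtree, and we need no projections, neighborhood graph, heap, or outside theorem.

\section{Background}
\label{sec:background}

A point $x=(x_b,x_d)\in\R^2$ has a birth and a death coordinate, and $\dist(x,y)$ denotes the $L_\infty$ distance.
We write $\partial$ for the diagonal, regarded as one object, and set
\[
  \dist(x,\partial)=\dist(\partial,x)=|x_d-x_b|/2,\qquad \dist(\partial,\partial)=0.
\]
The triangle inequality $\dist(a,b)\le\dist(a,x)+\dist(x,b)$ holds for all $a,b\in\R^2\cup\{\partial\}$ provided that the middle point $x$ is in $\R^2$.
We use it only in this form.

A PD $A$ is a finite multiset of nondiagonal points together with infinitely many copies of $\partial$.
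Its set of distinct elements, including $\partial$, is $\flat{A}$.
Points with an infinite coordinate are treated in Appendix~\ref{sec:infinity}.

A \emph{transportation plan} from $A$ to $B$ is a function $T:\flat{A}\times\flat{B}\to\Z_{\ge0}$ such that
\[
  \sum_{b'\in\flat{B}}T(a,b')=\mult_A(a)
  \quad\text{and}\quad
  \sum_{a'\in\flat{A}}T(a',b)=\mult_B(b)
\]
for all nondiagonal $a\in\flat{A}$ and $b\in\flat{B}$.
It describes a matching with $T(a,b)$ edges from $a$ to $b$.
Its \emph{total length}, or $1$-Wasserstein cost, is $\sum_{a,b} T(a,b)\dist(a,b)$.
Its \emph{bottleneck cost} is the largest $\dist(a,b)$ with $T(a,b)>0$.
The \emph{bottleneck distance} $\dist_B(A,B)$ is the least bottleneck cost of a plan.

Throughout, the input $D$ is given as the set $P$ of its $n\ge1$ distinct nondiagonal points, each with its multiplicity $\mult(x)$.
Let $L$ and $\ell$ be the largest and smallest distances between distinct elements of $\flat{D}$.
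The \emph{spread} is $\spread=L/\ell$.
Arithmetic operations and comparisons take constant time, and logarithms in running times are taken to be at least $1$.

\subsection{Greedy Permutations}

For an ordering $p_0,\ldots,p_{n-1}$ of $P$ and $0\le i\le n$, define
\[
  P_i=\{\partial,p_0,\ldots,p_{i-1}\},\qquad
  \delta_i(x)=\min_{q\in P_i}\dist(x,q),\qquad
  \e_i=\max_{x\in P}\delta_i(x).
\]
The ordering is a \emph{greedy permutation} if $\delta_i(p_i)=\e_i$ for all $i<n$.
The sets $P_i$ grow with $i$, so
\[
  L\ge\e_0\ge\cdots\ge\e_{n-1}\ge\ell>\e_n=0.
\]
A \emph{cell} of side $s$ is a half-open square $[u,u+s)\times[v,v+s)$.

\begin{lemma}\label{lem:separation}
In a greedy permutation, for each $i<n$, any two elements of $P_{i+1}$ are at least $\e_i$ apart.
In particular, a cell of side at most $\e_i$ contains at most one of $p_0,\ldots,p_i$.
\end{lemma}
\begin{proof}
One of the two elements is some $p_j$ with $j\le i$, and the other is in $P_j$.
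Their distance is at least $\delta_j(p_j)=\e_j\ge\e_i$.
\end{proof}

\section{Related Work}
\label{sec:relatedwork}

The sketch, its weights, and its transportation plans are due to Sheehy and Sheth~\cite{sheehy21sketching}.
Our proofs of Lemma~\ref{lem:reweighting} and Theorem~\ref{thm:space} are essentially theirs.
Greedy permutations were used for $k$-center clustering by Gonzalez~\cite{gonzalez85clustering} and by Dyer and Frieze~\cite{dyer85simple}, and Theorem~\ref{thm:approximation} is the classical pigeonhole argument from that setting.

Clarkson~\cite{clarkson03nearest} computes greedy permutations using discrete Voronoi cells, a graph on these cells, and a heap.
Har-Peled and Mendel~\cite{harpeled06fast} prove an $O(n\log\spread)$ bound for this approach in doubling metrics.
We borrow their idea that a point should be examined only a constant number of times while the radius halves.
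Chubet et al.~\cite{chubet24simple} simplify Clarkson's algorithm, keeping the cells, the graph, and the heap, and obtain approximate greedy permutations in deterministic $O(n\log n)$ time.
These bounds do not apply directly to PDs, because collapsing the diagonal to a point can raise the doubling dimension to $\Omega(\log n)$.
Sch\"afer et al.~\cite{schafer17compression} compute an ordering in which the boundary of a domain has the role of our diagonal.
Their near-linear bound assumes evenly distributed points.

Spatial subdivisions have long been used to speed up farthest-point computations, as in the work of Feder and Greene~\cite{feder88optimal}.
Storing the largest distance in each bucket and skipping unaffected buckets is the basis of practical point cloud samplers, with a $k$-d tree in Han et al.~\cite{han23quickfps} and a fixed grid in Yu et al.~\cite{yu26radiusfps}.
For sampling a continuous domain, Yang and Goda~\cite{yang26exact} keep the chosen points in a grid that is rebuilt whenever the radius halves, alongside a Voronoi diagram.
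Thus, the ingredients of our algorithm are familiar.
Our contribution is to combine them in a single quadtree~\cite{finkel74quad} so that the worst-case bound has a direct proof in which the diagonal needs no special handling.

\section{From Nearest Neighbors to Bottleneck Approximations}
\label{sec:reweighting}

Fix a greedy permutation.
For $x\in P$, let $\NN_i(x)$ be the element of $P_i$ nearest to $x$, with ties going to the earliest in the order $\partial,p_0,p_1,\ldots$.
Let $D_i$ be the PD obtained from $D$ by replacing every copy of every $x\in P$ by $\NN_i(x)$.
This is the \emph{natural reweighting} of $P_i$.
Each chosen point is its own nearest neighbor, so $\flat{D_i}=P_i$ and $D_n=D$.

\begin{lemma}\label{lem:reweighting}
For all $i$, we have $\dist_B(D,D_i)=\e_i$.
\end{lemma}
\begin{proof}
Every plan from $D$ to $D_i$ carries each copy of $x\in P$ a distance of at least $\delta_i(x)$.
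The plan that defines $D_i$ carries it exactly this far and moves nothing else.
\end{proof}

The same proof shows that this plan from $D$ to $D_i$ is optimal for every Wasserstein cost.

\section{Greedy Sketches of PDs}
\label{sec:sketch}

The sequence $(D_0,\ldots,D_n)$ is a \emph{greedy PD sketch} of $D$.
We first compare its error with that of an arbitrary diagram of the same size.

\begin{theorem}\label{thm:approximation}
If $E$ is any PD with at most $i$ distinct nondiagonal points, then
\[
  \dist_B(D,D_i)\le2\,\dist_B(D,E).
\]
\end{theorem}
\begin{proof}
The left side is $\e_i$, so we may assume $i<n$.
Each of the $i+1$ points $p_0,\ldots,p_i$ is within $r=\dist_B(D,E)$ of an element of $\flat{E}$.
So, either one of them is within $r$ of $\partial$, or two of them are within $r$ of the same nondiagonal point.
In both cases, Lemma~\ref{lem:separation} gives $\e_i\le2r$.
\end{proof}

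\subsection{Transportation Plans}

Say that $x\in P$ \emph{moves} in step $i$ if $\dist(x,p_i)<\delta_i(x)$.
In that case $\NN_{i+1}(x)=p_i$, and we call $\NN_i(x)$ a \emph{donor}.
All other points keep their nearest neighbor.
Let $m_i(q)$ be the total multiplicity of the moving points with donor $q$.
The plan $T_i$ from $D_i$ to $D_{i+1}$ sends $m_i(q)$ units from each donor $q$ to $p_i$ and leaves all other mass in place.
If $x$ moves and has donor $q$, then
\begin{equation}\label{eq:donor}
  \dist(q,p_i)\le\dist(q,x)+\dist(x,p_i)=\delta_i(x)+\delta_{i+1}(x)<2\e_i.
\end{equation}

\begin{theorem}\label{thm:space}
Each step has at most $16$ donors.
The sketch and the plans $T_0,\ldots,T_{n-1}$ can be stored in $O(n)$ space.
\end{theorem}
\begin{proof}
By~\eqref{eq:donor}, the point $p_i$ and the nondiagonal donors lie in an open square of side $4\e_i$.
Sixteen cells of side $\e_i$ cover this square.
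By Lemma~\ref{lem:separation}, there are at most $15$ donors besides $\partial$.
For each step, store $p_i$ and the list of pairs $(q,m_i(q))$.
Replaying the first $i$ lists recovers $D_i$ in $O(i)$ time.
\end{proof}

The next lemma establishes the optimality of the plans.
The algorithm does not depend on it.

\begin{lemma}\label{lem:optimal}
The plan $T_i$ has the least total length of any plan from $D_i$ to $D_{i+1}$.
Its bottleneck cost is at most $\e_i+\e_{i+1}\le2\,\dist_B(D_i,D_{i+1})$.
\end{lemma}
\begin{proof}
We use the standard dual bound for transportation problems.
Let
\[
  f(z)=\min\{\dist(z,p_i),\ \dist(z,\partial)+\dist(\partial,p_i)\}.
\]
Then $f(a)-f(b)\le\dist(a,b)$, by the triangle inequality if $b\ne\partial$ and by the second term of the minimum if $b=\partial$.
So, any plan $T$ has total length at least $\sum_{a,b}T(a,b)(f(a)-f(b))$.
Subtracting the constant $f(\partial)$ from $f$ shows that this sum depends only on the nondiagonal multiplicities, and not on $T$.
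The plan $T_i$ attains the bound, because $f(p_i)=0$ and $f(q)=\dist(q,p_i)$ for each donor $q$.
The last equality is clear for $q=\partial$.
For other donors, \eqref{eq:donor} and Lemma~\ref{lem:separation} give $\dist(q,p_i)<2\e_i\le\dist(q,\partial)+\dist(\partial,p_i)$.

The bottleneck cost of $T_i$ is at most $\e_i+\e_{i+1}$ by~\eqref{eq:donor}.
Every plan brings some mass from $P_i$ to $p_i$, so $\dist_B(D_i,D_{i+1})\ge\e_i$.
\end{proof}

\section{Modifying Gonzalez's Algorithm for Persistence Diagrams}
\label{sec:algorithm}

\subsection{Overview of Gonzalez's Algorithm}

In the quadratic algorithm, each $x\in P$ stores a distance $\delta(x)$ and a neighbor $\NN(x)$.
We initialize these to $\dist(x,\partial)$ and $\partial$.
Step $i$ chooses a point $p_i$ that maximizes $\delta$ and then \emph{tests} every $x\in P$ as follows.
\begin{quote}
If $\dist(x,p_i)<\delta(x)$, then add $\mult(x)$ to $m_i(\NN(x))$, and set $\delta(x)\gets\dist(x,p_i)$ and $\NN(x)\gets p_i$.
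\end{quote}
By induction, $\delta=\delta_i$ and $\NN=\NN_i$ at the start of step $i$, so this computes a greedy PD sketch and its plans.
The nonzero values of $m_i$ are kept in a list of length at most $16$, so a test takes constant time.
It remains to find $p_i$ quickly and to skip most of the tests.

\subsection{Using a Quadtree}

Compute $L$ in linear time as the largest of $\e_0$ and the two side lengths of the bounding box of $P$.
Fix a cell of side $2L$ containing $P$.
It determines nested grids of cells of sides $2L,L,L/2,\ldots$.

We keep a tree whose nodes are distinct cells of these grids.
All leaves have the same side $s$, and each point of $P$ is listed in the leaf that contains it.
Every node $Q$ stores a point $\far(Q)$ that maximizes $\delta$ on $P\cap Q$.
Initially, the fixed cell is the only node and $s=2L$.

To \emph{refine} the tree, distribute the points of each leaf among its four quadrants, and compute $\far$ for the nonempty ones.
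If there are several nonempty quadrants, they become the children of the leaf.
If there is only one, it takes the place of the leaf.
This halves $s$.
The leaves are nonempty and every other node has at least two children, so there are fewer than $2n$ nodes, and refining takes $O(n)$ time.

For $i=0,\ldots,n-1$, step $i$ is now the following.
\begin{enumerate}
  \item Let $p_i=\far(\text{root})$, let $\e_i=\delta(p_i)$, and let $B_i=\{z\in\R^2\mid\dist(z,p_i)<\e_i\}$.
  \item While $s>\e_i$, refine the tree.
  \item Visit the root.
  A \emph{visit} to a node $Q$ returns at once if $Q$ is disjoint from $B_i$.
  Otherwise, it tests the points of $Q$ if $Q$ is a leaf and visits the children of $Q$ if not.
  It then recomputes $\far(Q)$ from these points or children.
\end{enumerate}

\begin{theorem}\label{thm:correctness}
The quadtree algorithm computes a greedy PD sketch and the plans $T_i$.
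\end{theorem}
\begin{proof}
A test changes $x$ only if $\dist(x,p_i)<\delta(x)\le\e_i$, and hence only if $x\in B_i$.
In that case, every node containing $x$ meets $B_i$.
So, $x$ is tested, and $\far$ is recomputed from the bottom up at all these nodes.
By induction, each step has the same effect as a step of the quadratic algorithm and leaves every $\far(Q)$ correct.
\end{proof}

\begin{theorem}\label{thm:time}
The quadtree algorithm runs in $O(n\log\spread)$ time and $O(n)$ space.
\end{theorem}
\begin{proof}
The tree and the output have linear size.
The side $s$ starts above $\e_0$ and is halved only when it exceeds the current $\e_i$, which never increases.
So, during the visits of step $i$,
\[
  s\le\e_i<2s.
\]
In particular, $s$ stays between $\ell/2$ and $2L$ and takes $O(\log\spread)$ values.
We charge $O(n)$ time to each value $t$, starting with the refinement that produces it.

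\emph{Nodes of side $t$.}
If the tree has such nodes in step $i$, then $t\ge s$.
So, $B_i$ has side less than $4t$ and meets at most $25$ of them.
Each costs constant time, including any visits to its children that return at once, plus constant time per test if it is a leaf.
Apart from the tests, this is $O(n)$ over all steps.

\emph{Tests made while $s=t$.}
If $x$ is tested in step $i$, then its leaf meets $B_i$.
Since $\e_i<2t$, the point $p_i$ lies in the $5\times5$ block of cells of side $t$ centered on that leaf.
Since $t\le\e_i$ in all these steps, Lemma~\ref{lem:separation} allows at most one such $p_i$ in each cell.
So, each of the $n$ points is tested at most $25$ times.
\end{proof}

This completes the proof of the theorem of Sheehy and Sheth.
As with their algorithm, one can stop early when a coarse sketch is enough.

\begin{corollary}\label{cor:partial}
For $0<\eta\le\e_0$, a partial sketch $(D_0,\ldots,D_k)$ with $\dist_B(D,D_k)\le\eta$ can be computed in $O(n\log n+n\log(\e_0/\eta))$ time.
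\end{corollary}
\begin{proof}
Stop as soon as line~1 finds $\e_k\le\eta$.
Then $s>\eta/2$ throughout, so the time is $O(n\log(L/\eta))$.
To make $L$ small, first sort $P$ by birth.
In one pass, reduce every gap of more than $\e_0$ between consecutive births to $\e_0$ by translating the later points parallel to the diagonal.
Distances to $\partial$ are preserved, and any distance that changes is at least $\e_0$ both before and after, so no test is affected.
Each death is within $2\e_0$ of its birth, so now $L\le(n+3)\e_0$.
\end{proof}

The corresponding corollary in~\cite{sheehy21sketching} is stated without the $n\log n$ term.
That term is necessary for algorithms that branch by comparisons.
If the points are far apart, their distances to $\partial$ lie in $[1,2]$, and $\eta=1/2$, then the greedy permutation sorts these distances.

\section{Conclusions and Future Work}
\label{sec:conclusion}

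The approximation factor, the size, and the construction time of a greedy PD sketch each follow from Lemma~\ref{lem:separation} by the pigeonhole principle.
Unlike Clarkson's algorithm, ours needs coordinates, which a PD always provides.
We have not revisited the applications in~\cite{sheehy21sketching} to matching updates and Hausdorff distances.
A natural next question is whether an equally short argument can replace $\log\spread$ by $\log n$ while keeping the permutation exactly greedy.

\appendix

\section{Points at Infinity}
\label{sec:infinity}

Suppose that $D$ also has points on the lines $\R\times\{\infty\}$ or $\{\infty\}\times\R$.
These two lines and the plane (with $\partial$) form three pieces at infinite distance from one another.
The spread is then infinite, so only the bounds on error, size, and cost are at issue.
The proofs of Lemmas~\ref{lem:separation} and~\ref{lem:reweighting} and Theorem~\ref{thm:approximation} are unchanged.

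For Theorem~\ref{thm:space} and Lemma~\ref{lem:optimal}, there are two cases.
If $\e_i=\infty$, then $p_i$ is the first point chosen on its line.
The only donor is $\partial$, and all plans from $D_i$ to $D_{i+1}$ have infinite cost.
If $\e_i<\infty$, then~\eqref{eq:donor} puts every donor in the piece containing $p_i$.
The donors are counted as before, using four intervals instead of sixteen cells if this piece is a line.
In Lemma~\ref{lem:optimal}, define $f$ by the same formula on this piece and let it be zero on the other two.

\section{Bottleneck Analysis of the Plans}
\label{sec:bottleneck}

This appendix is not needed for the proof.
It explains why the optimality of the plans must refer to total length.

Let $D$ consist of $a=(2,36)$, $b=(0,30)$, $c=(7,31)$, and $x=(4,31)$.
Its only greedy permutation is $a,b,c,x$.
The nondiagonal parts of $D_2$ and $D_3$ are $\{a,a,b,b\}$ and $\{a,b,c,c\}$.
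The plan $T_2$ sends a unit from $b$ to $c$, a distance of $7$.
Sending both copies of $a$ to $c$ and one copy of $b$ to $a$ has bottleneck cost $6$.
So, $T_2$ does not realize the bottleneck distance.
By making such detours long, we see that no other plans can both realize it and be listed in linear space.

\begin{theorem}
For every $m\ge1$, there is a greedy sketch of a PD with $6m+3$ points for which any plans of least bottleneck cost between consecutive diagrams have, in total, at least $m^2$ nonzero entries $T(a,b)$ with $a\ne b$.
\end{theorem}
\begin{proof}
Let $U$ consist of the point $(0,6)$ and the two rows of points $(6k,0)$ and $(6k,12)$ for $0\le k\le2m$.
Add the points $c_j=(12j,7)$ and $x_j=(12j,4)$ for $1\le j\le m$.
All multiplicities are one.
The coordinates are relative to an origin so far above the diagonal that all distances to $\partial$ exceed the diameter of this set.
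Thus, $p_0=(0,12)$, and the diagonal has no effect on later choices.

We claim that some greedy permutation lists $U$ first.
Suppose that the points chosen so far form a nonempty proper subset $S$ of $U$.
Let $z\in\{c_j,x_j\}$, and let $S_j$ be the set of points of $S$ whose first coordinate is within $6$ of $12j$.
\begin{itemize}
  \item If $S_j$ is empty, then $(12j,0)$ is exactly as far from $S$ as $z$ is.
  \item If $S_j$ meets just one row, then $z$ is within $8$ of $S$.
  The point of the other row with first coordinate $12j$ is at least $12$ from $S$.
  \item If $S_j$ meets both rows, then $z$ is within $6$ of $S$.
  Every point of $U\setminus S$ is at least $6$ from $S$.
\end{itemize}
So, a farthest point can always be found in $U$, which proves the claim.

Each $c_j$ is at distance $5$ from $U$ and each $x_j$ is at distance $4$, so the points $c_j$ come next.
The step that chooses $c_j$ gives it multiplicity $2$ and lowers the multiplicities of $(12j,0)$ and $(12j,12)$ from $2$ to $1$.
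There is a plan of bottleneck cost $6$ for this step.
It sends both units at $(12j,12)$ to $c_j$ and shifts one unit along each edge of the path that follows the rows from $(12j,0)$ through $(0,6)$ to $(12j,12)$.

Now take any plan of bottleneck cost at most $6$ for this step.
For $2\le k\le2j$, the set $\{(6t,0)\mid k\le t\le2m\}$ loses a unit of mass.
The only way for mass to leave it is from $(6k,0)$ to $(6k-6,0)$.
This forces $2j-1$ nonzero entries, and $\sum_{j=1}^m(2j-1)=m^2$.
\end{proof}

\end{document}
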